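\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Drill, fiber, double]{Drill, fiber, double: a short proof of the genus bound in circle bundles over $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Friedl--Vidussi lower bound for the complexity of a surface in a circle bundle over a $3$-manifold. One argument treats every closed irreducible $3$-manifold and every Euler class. The only gauge theory it uses is the adjunction inequality for closed symplectic $4$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds are smooth, compact and oriented, and those of dimension $3$ or $4$ are connected. Circle bundles are oriented. For a surface $\Sigma$ with components $\Sigma_i$, put $\chi_-(\Sigma)=\sum_i\max(0,-\chi(\Sigma_i))$. For a closed $4$-manifold $M$ and $\alpha\in H_2(M)$, let $x(\alpha)$ be the least value of $\chi_-$ on embedded surfaces representing $\alpha$. The same definition in a closed $3$-manifold $N$ gives the Thurston norm $\|\cdot\|_N$.

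\begin{theorem}
Let $N$ be a closed irreducible $3$-manifold and let $p\colon M\to N$ be any circle bundle. Then for every $\alpha\in H_2(M)$,
\[ x(\alpha)\ \ge\ |\alpha\cdot\alpha|+\|p_*\alpha\|_N. \]
\end{theorem}

\subsection*{Previous results}
Kronheimer \cite{Kr} proved this for $M=S^1\times N$ when the Thurston norm of $N$ is not identically zero.

Friedl and Vidussi \cite[Theorem 1.1]{FV} proved it for all Euler classes outside a finite set $\Xi_N$, provided that $N$ is not a graph manifold without a nonpositively curved metric. They use virtual fibering to describe the dual Thurston polytope by the Seiberg--Witten basic classes of a finite cover of $N$. They then pass to dimension four by Baldridge's formula \cite{Ba}. Terms in that formula can cancel, and they control this by an argument about the edges of the polytope, which is the source of $\Xi_N$.

The best previous result we know is Nagel's \cite{Na}. It allows every Euler class, and every $N$ that is neither Seifert fibered nor covered by a torus bundle. Nagel also uses Baldridge's formula. He finds basic classes through their relation to Reidemeister torsion, and treats graph manifolds by computing twisted torsions. He avoids cancellation by passing to finite covers and changing the Euler class away from the surface.

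\subsection*{What is new}
We transplant the surface into a closed symplectic manifold, so that there are no Seiberg--Witten invariants to compute. This takes three steps.
\begin{itemize}
\item \emph{Drill} one knot out of an $n$-fold cyclic cover of $N$. The cost in complexity does not depend on $n$.
\item \emph{Fiber} a finite cover of the knot exterior over the circle.
\item \emph{Double} that cover, and the circle bundle, along the boundary.
\end{itemize}
The key observation is that the doubled bundle has degree zero on the doubled fiber, whatever the original Euler class was. Its total space is therefore symplectic, for both orientations.

The proof needs no Baldridge formula, no three-dimensional Seiberg--Witten theory, no Reidemeister torsion and no analysis of cancellation. It has no separate cases for graph manifolds, small Betti numbers or torsion Euler classes. It uses virtual fibering only for manifolds with nonempty boundary. The Theorem contains \cite[Theorem 1.1]{FV}, and it also covers the manifolds excluded in \cite{Na}.

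No result of \cite{Kr,FV,Na} is used, but we borrow three ideas. Using finite covers to make room for a modification away from the surface is Nagel's idea, and we claim no novelty for the tubing and limit that implement it in Section~\ref{sec:drill}. The symplectic forms in Section~\ref{sec:symp} go back to Thurston \cite{Th76}, Bouyakoub \cite{Bo} and Fern\'andez--Gray--Morgan \cite{FGM}. As in \cite{FV}, we handle negative self-intersection by reversing the orientation.

\section{Notation and quoted results}

Let $X$ be a $3$-manifold whose boundary is empty or a union of tori. The Thurston norm $\|\cdot\|_X$ is defined on the torsion-free group $H_2(X,\partial X)\cong H^1(X)$ by minimizing $\chi_-$ over properly embedded surfaces. The norm of a class in $H_2(X)$ means the norm of its image in $H_2(X,\partial X)$.

For a closed surface $\Sigma$ embedded in the interior of a $4$-manifold, put
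\[ \delta(\Sigma)=\chi_-(\Sigma)-|\Sigma\cdot\Sigma|. \]
Here $\Sigma\cdot\Sigma$ is the Euler number of the normal bundle. Thus $\delta(\Sigma)$ depends only on a neighborhood of $\Sigma$, and it is multiplied by $d$ when $\Sigma$ is replaced by its preimage in a $d$-fold cover. The Theorem says that $\delta(\Sigma)\ge\|p_*[\Sigma]\|_N$ for every $\Sigma\subset M$.

Besides standard $3$-manifold topology we quote three results. The proof in \cite{FV} also relies on all three, with the closed version of (C).

\medskip\noindent
\textbf{(A) Adjunction inequality} (\cite{Ta} together with \cite{KM,MST}).
\emph{Let $(Z,\omega)$ be a closed symplectic $4$-manifold, oriented by $\omega^2$, with $b_2^+(Z)>1$. If $S\subset Z$ is a closed connected embedded surface of positive genus with $S\cdot S\ge0$, then $\chi_-(S)\ge S\cdot S+|\langle c_1(\omega),[S]\rangle|$.}

\medskip\noindent
\textbf{(B) Multiplicativity} (Gabai \cite[Corollary 6.13]{Ga}).
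\emph{If $\wt X\to X$ is a $d$-fold cover and $\wt\sigma$ is the transfer of $\sigma\in H_2(X,\partial X)$, then $\|\wt\sigma\|_{\wt X}=d\,\|\sigma\|_X$.}

\medskip\noindent
\textbf{(C) Virtual fibering.}
\emph{Let $X$ be irreducible with nonempty toroidal boundary, and let $\sigma\in H_2(X)$ have nonzero image in $H_2(X,\partial X)$. Then some finite cover $\wt X$ has a fibration over $S^1$ such that the transfer $\wt\sigma$ satisfies
\[ \|\wt\sigma\|_{\wt X}\le|\langle e(\xi),\wt\sigma\rangle|, \]
where $e(\xi)$ is the Euler class of the plane field $\xi$ tangent to the fibers.}

\medskip
Statement (C) is the usual virtual fibering theorem combined with Thurston's formula for the norm. By Agol's criterion \cite{Ag} and the work of Wise, Przytycki--Wise and Liu \cite{Wi,PW1,PW2,Liu}, there is a finite cover in which $\wt\sigma$ is a limit of rational fibered classes; this is stated in \cite[Theorem 1.3]{FK}. If the norm of $\wt X$ vanishes, any fibration will do. Otherwise $\wt\sigma$ lies in the closed cone over a fibered face, and on that cone the norm equals $|\langle e(\xi),\cdot\rangle|$ \cite[Theorems 3 and 5]{Th86}. Thurston's formula uses the relative Euler class, which agrees with the absolute one on classes coming from $H_2(\wt X)$.

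\section{The symplectic case}\label{sec:symp}

\begin{lemma}\label{lem:symp}
Let $Y$ be a closed $3$-manifold with $b_1(Y)\ge3$ that fibers over $S^1$ with connected fiber $F$, and let $\xi$ be the plane field tangent to the fibers. Let $p\colon Z\to Y$ be a circle bundle whose Euler class vanishes on $[F]$. Then every closed embedded surface $\Sigma\subset Z$ satisfies
\[ \delta(\Sigma)\ge|\langle e(\xi),p_*[\Sigma]\rangle|. \]
\end{lemma}

\begin{proof}
Write $Y=F\times[0,1]/(y,1)\sim(h(y),0)$, and let $\phi=ds$, where $s$ is the second coordinate. Take an area form $a$ on $F$ and write $h^*a-a=d\lambda$. Let $\rho\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Then $\Omega=a+d(\rho(s)\lambda)$ is a closed $2$-form on $Y$. On each fiber it restricts to the area form $(1-\rho)a+\rho\,h^*a$.

We omit $p^*$ when pulling forms back to $Z$. Let $\theta$ be a connection form on $Z$, so that $d\theta=\eta$ is a form on $Y$ representing a multiple of the Euler class. Since $\int_Y\eta\wedge\phi=\pm\int_F\eta=0$, we have $\eta\wedge\phi=d\beta$ for some $2$-form $\beta$ on $Y$. The two forms
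\[ \omega_\pm=t\Omega\pm(\theta\wedge\phi-\beta) \]
are closed, and $\omega_\pm^2=\pm2\,\theta\wedge\phi\wedge(t\Omega\mp\beta)$. Fix $t$ so large that both forms $t\Omega\mp\beta$ are positive on $\xi=\ker\phi$. Then $\omega_+$ and $\omega_-$ are symplectic and induce opposite orientations of $Z$.

The plane field $H=\ker\theta\cap\ker\phi\cong p^*\xi$ is symplectic for both forms. Its symplectic complement is isomorphic to $TZ/H$, which is trivialized by $(\theta,\phi)$. Hence $c_1(\omega_\pm)=p^*e(\xi)$.

The cup product vanishes on $p^*H^2(Y;\R)$. By the Gysin sequence this subspace has dimension at least $b_2(Y)-1\ge2$. As the intersection form is nondegenerate, $b_2^+(Z)\ge2$ for both orientations.

Let $S$ be a component of $\Sigma$. If $S$ has positive genus, apply (A) to whichever of $\omega_\pm$ makes its self-intersection nonnegative. This gives
\[ \chi_-(S)\ge|S\cdot S|+|\langle e(\xi),p_*[S]\rangle|. \]
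If $S$ is a sphere, both sides are zero: $b_1(Y)\ge3$ forces $F\ne S^2$, so $Y$ and $Z$ are aspherical and $[S]=0$. Now sum over the components and use the triangle inequality.
\end{proof}

\section{Fiber and double}

\begin{lemma}\label{lem:double}
Let $X$ be an irreducible $3$-manifold with nonempty toroidal boundary, and let $p\colon W\to X$ be any circle bundle. Let $\Sigma$ be a closed surface embedded in the interior of $W$ such that $\sigma=p_*[\Sigma]$ has nonzero image in $H_2(X,\partial X)$. Then $\delta(\Sigma)\ge\|\sigma\|_X$.
\end{lemma}

\begin{proof}
Pulling $W$ and $\Sigma$ back to a $d$-fold cover of $X$ replaces $\sigma$ by its transfer. By (B), it multiplies both sides of the inequality by $d$. So by (C) we may assume that $X$ fibers over $S^1$, with connected fiber $F$, and that
\[ \|\sigma\|_X\le|\langle e(\xi),\sigma\rangle|. \]

Let $Y=X\cup_\partial(-X)$ be the double of $X$. The fibration extends to $Y$, and the new fiber is the double $DF$ of $F$. Let $r\colon Y\to X$ be the folding retraction, and let $Z\to Y$ be the circle bundle $r^*W$. Its restriction to $X$ is $W$, so $\Sigma\subset Z$. Its Euler class vanishes on $[DF]$, because $r$ maps $DF$ into $F$ and $H_2(F)=0$.

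The retraction splits the homology sequence of $(Y,X)$. Excision and duality then give
\[ b_1(Y)=b_1(X)+b_1(X,\partial X)=b_1(X)+b_2(X). \]
Here $b_2(X)\ge1$ because $\sigma$ has infinite order, and $b_1(X)=b_2(X)+1$ because $\chi(X)=0$. Thus $b_1(Y)\ge3$, and Lemma~\ref{lem:symp} gives $\delta(\Sigma)\ge|\langle e(\xi),\sigma\rangle|\ge\|\sigma\|_X$.
\end{proof}

\section{Drill: proof of the Theorem}\label{sec:drill}

Let $\Sigma\subset M$ be an embedded surface representing $\alpha$, and let $\sigma=p_*\alpha$. If $\sigma=0$, the Gysin sequence shows that the Poincar\'e dual of $\alpha$ is pulled back from $N$. Then $\alpha\cdot\alpha=0$ and there is nothing to prove. So assume $\sigma\ne0$. Intersection with $\sigma$ is then a nonzero multiple of an epimorphism $\psi\colon\pi_1(N)\to\Z$.

\subsection*{The knot}
Being irreducible with infinite fundamental group, $N$ is aspherical. Since $H_3(N)\neq 0$, we have $\pi_1(N)\not\cong\Z$, and so $\ker\psi\ne1$. Choose a knot $\gamma\subset N$ representing a nontrivial element of $\ker\psi$. Make $\Sigma$ transverse to the torus $T=p^{-1}(\gamma)$, and let $c$ be the number of points of $\Sigma\cap T$. Their signs add up to $\pm\,\sigma\cdot\gamma=0$.

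\subsection*{The covers}
For $n\ge1$ let $N_n\to N$ be the $n$-fold cover corresponding to $\psi^{-1}(n\Z)$. Let $p_n\colon M_n\to N_n$ be the pulled-back bundle and let $\Sigma_n\subset M_n$ be the preimage of $\Sigma$. Then $\sigma_n=(p_n)_*[\Sigma_n]$ is the transfer of $\sigma$, and in particular it is nonzero.

Since $\psi(\gamma)=0$, the knot $\gamma$ lifts to a knot $\gamma_n\subset N_n$. We choose just one lift. The torus $T_n=p_n^{-1}(\gamma_n)$ maps diffeomorphically onto $T$. Hence, \emph{for every $n$, the surface $\Sigma_n$ meets $T_n$ in only $c$ points}, and their signs add up to zero.

\subsection*{Moving the surface off the torus}
Join two intersection points of opposite sign by an arc in $T_n$ that misses the others. Remove from $\Sigma_n$ small discs around the two points, and insert the tube formed by the normal circles of $T_n$ along the arc. The result is an oriented embedded surface in the same homology class. It has two fewer intersections with $T_n$, and $\chi_-$ has grown by at most $2$. After $c/2$ such steps we have a surface $\Sigma'$ that is homologous to $\Sigma_n$, is disjoint from $T_n$, and satisfies
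\begin{equation}\label{eq:up}
\delta(\Sigma')\le\delta(\Sigma_n)+c=n\,\delta(\Sigma)+c.
\end{equation}
Choose a closed tubular neighborhood $V$ of $\gamma_n$ that misses $p_n(\Sigma')$, and put $X=N_n\setminus\operatorname{int}V$. Then $\Sigma'$ lies in the circle bundle over $X$. It projects to a class $\sigma'\in H_2(X)$ whose image in $H_2(N_n)$ is $\sigma_n$.

\subsection*{Applying Lemma~\ref{lem:double}}
Finite covers of $N$ are irreducible \cite{MSY}, so a sphere in $X$ bounds a ball in $N_n$. This ball cannot contain $\gamma_n$, which is not null-homotopic. Hence $X$ is irreducible.

Since $H_2(V)=0$, the map
\[ j\colon H_2(N_n)\to H_2(N_n,V)\cong H_2(X,\partial X) \]
is injective. The image of $\sigma'$ in $H_2(X,\partial X)$ is $j(\sigma_n)$, so it is nonzero. Lemma~\ref{lem:double} therefore gives
\begin{equation}\label{eq:mid}
\delta(\Sigma')\ge\|\sigma'\|_X.
\end{equation}

\subsection*{Filling the knot back in}
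Let $S\subset X$ be a norm-minimizing surface for $j(\sigma_n)$. This class comes from $H_2(X)$, so $\partial S$ is null-homologous in the torus $\partial V$. Thus $\partial S$ consists of inessential curves and pairs of parallel, oppositely oriented curves. Cap these off by discs and annuli of $\partial V$ pushed into $V$, innermost first. This does not increase $\chi_-$. The resulting closed embedded surface represents $\sigma_n$, because $j$ is injective. By (B),
\begin{equation}\label{eq:low}
\|\sigma'\|_X\ge\|\sigma_n\|_{N_n}=n\,\|\sigma\|_N.
\end{equation}

Together, \eqref{eq:up}, \eqref{eq:mid} and \eqref{eq:low} give $\delta(\Sigma)+c/n\ge\|\sigma\|_N$ for every $n$. Letting $n\to\infty$, we obtain
\[ \chi_-(\Sigma)\ge|\alpha\cdot\alpha|+\|p_*\alpha\|_N, \]
which proves the Theorem. \qed

\end{document}
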